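\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\allowdisplaybreaks

\title{Short Proofs of Analytical Capacity Upper Bounds\\ for Sticky and Related Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ca}{\mathsf{Cap}}
\newcommand{\Yq}{Y^{(q)}}
\newcommand{\KL}{D_\mathsf{KL}}

\begin{document}

\maketitle

\begin{abstract}
We consider binary channels that replace each input bit by a random number of copies. Cheraghchi and Ribeiro (2018) obtained sharp capacity upper bounds for the geometric sticky and elementary duplication channels by constructing dual distributions with zero KL-gap. They also showed that the geometric deletion channel has capacity at most $0.73$ bits/channel use once its mean number of repetitions is large. We give short, self-contained proofs of these results. For the two sticky channels, we observe that their distributions are log-convex, and this fact replaces the asymptotic analysis of the integrals that define them. For the geometric deletion channel, an entropy comparison of a few lines gives a stronger statement: the capacity is below $1/e$ nats, or $0.531$ bits/channel use, for every value of the replication parameter.
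\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{repeat channel} replaces each input bit by a number of copies drawn independently from a fixed distribution $D$ on $\{0,1,2,\dots\}$. The receiver does not learn where the copies of one bit end and those of the next begin, and this loss of synchronization makes the capacity $\Ca(D)$ hard to determine. The binary deletion channel is the most familiar case.

The channel is \emph{sticky} if $D(0)=0$. It then preserves the runs of the input and perturbs only their lengths. We will be concerned with two sticky channels and one channel that allows deletions, each with a parameter $p\in(0,1)$:
\begin{itemize}
\item the \emph{geometric sticky channel}, with $D_1(k)=(1-p)p^{k-1}$ for $k\geq1$;
\item the \emph{elementary duplication channel}, with $D_{\mathrm{dup}}(1)=1-p$ and $D_{\mathrm{dup}}(2)=p$;
\item the \emph{geometric deletion channel}, with $D_0(k)=(1-p)p^k$ for $k\geq0$.
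\end{itemize}
Cheraghchi and Ribeiro~\cite{CR18} proved analytical capacity upper bounds for all three. The purpose of this work is to show that their main results need much less analysis than was originally used.

\subsection{Previous work}

Mitzenmacher~\cite{Mit08} and Mercier, Tarokh, and Labeau~\cite{MTL12} bounded the capacities of the two sticky channels numerically, using the duality theorem of Abdel-Ghaffar~\cite{AG93}. Cheraghchi~\cite{Che17} developed a mean-limited form of this duality, together with a reduction from repeat channels to memoryless channels.

Within that framework, \cite{CR18} constructs explicit distributions that meet every dual constraint with equality, a property called \emph{zero KL-gap}. The resulting bounds are Corollaries~8 and~9 of that paper (we use the numbering of the June 2018 arXiv version). The distributions are defined by integrals, and most of the proof is spent on controlling these. An exchange of integral and expectation is justified by a sign analysis of derivatives of the integrands \cite[Lemma~6]{CR18}. Each integral is then compared asymptotically with a log-gamma function, so that the leading terms can be cancelled by Stirling's formula \cite[Lemma~7]{CR18}. For the duplication channel, the second step is only indicated by analogy.

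The other headline result \cite[Theorem~18]{CR18} states that $\Ca(D_0)\leq\frac12+o(1)$ nats, about $0.7214$ bits/channel use, as $p\to1$. Its proof combines a reduction to a negative binomial channel, a convexity criterion for ratios of gamma functions, a change of the dual distribution at zero, and an estimate from~\cite{Che17} for the normalizing factor of the inverse binomial distribution. These results also appear in~\cite{CR21,Rib21}, and we know of no shorter proofs of them.

More recently, Kova\v{c}evi\'c~\cite{Kov26} and Bouette, Pearson, Con, and Ribeiro~\cite{BPCR26} determined the exact capacities of some other sticky channels. The former gives a direct finite-length proof of the dual bound for sticky channels, and our Lemma~\ref{lem:dual} is a variant of that standard argument.

\subsection{Contributions}

\paragraph{Sticky channels}
We reprove the zero KL-gap property, the order of growth of the distributions, and both capacity bounds of~\cite{CR18}, for all $p\in(0,1)$ (Corollaries~\ref{cor:geom} and~\ref{cor:dup}). The distributions, and the generating function identities behind them, are those of~\cite{CR18}. The new point is that the distributions have the form $y_0q^ye^{-\phi(y)}$ with $\phi$ \emph{concave}. For both channels this comes from the same one-line inequality. Concavity traps $\phi$ between two entropies, so the asymptotics of the integrals are never needed.

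\paragraph{The large replication regime}
We prove that $\Ca(D_0)\leq p^{1/(1-p)}<1/e$ nats for every $p\in(0,1)$ (Theorem~\ref{thm:del}). This strengthens \cite[Theorem~18]{CR18}, and the proof consists of Lemma~\ref{lem:dual} with a constant function $\phi$. The idea is to compare a maximum-entropy output with the entropy of a single replication. It is borrowed from the converses for queues of Anantharam and Verd\'u~\cite{AV96}, where the constant $1/e$ also arises, and of Bedekar and Azizoglu~\cite{BA98}. The latter work is applied to additive-noise sticky channels in~\cite{BPCR26}.

\medskip
No result of~\cite{CR18} or~\cite{Che17} is assumed in the proofs. We do not rederive the numerically evaluated bounds on $\Ca(D_0)$ in \cite[Sections 5.1--5.4]{CR18}, although Remark~\ref{rem:compare} improves on some of them.

\subsection{Notation}

Logarithms are natural, and capacities are in nats/channel use unless stated otherwise. We write $H$ for Shannon entropy, $h$ for the binary entropy function, $\KL$ for Kullback-Leibler divergence, and $Y(y)$ for $\Pr[Y=y]$. The second difference of a sequence is $\Delta^2f(y)=f(y+2)-2f(y+1)+f(y)$, and $f$ is concave if $\Delta^2f\leq0$. Implied constants may depend on the channel.

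\subsection{Organization}

Section~\ref{sec:dual} proves the duality bound and a criterion based on concavity. Sections~\ref{sec:geom} and~\ref{sec:dup} verify the criterion for the two sticky channels. Section~\ref{sec:del} treats the geometric deletion channel, and can be read directly after Lemma~\ref{lem:dual}.

\section{Duality for repeat channels and a concavity criterion}\label{sec:dual}

In this section, we collect the arguments that are common to the three channels. Let $D$ have mean $\lambda\in(0,\infty)$. Let $\overline D$ be $D$ conditioned on being positive, with mean $\overline\lambda=\lambda/\Pr[D>0]$, and let $Y_x$ be the sum of $x\geq1$ independent copies of $\overline D$. Since $Y_x$ has finite mean, it has finite entropy.

If $\phi:\{1,2,\dots\}\to\mathbb R$ is bounded below and $q\in(0,1)$, we define
\begin{equation}\label{eq:Yq}
Z(q)=\sum_{y=1}^\infty q^ye^{-\phi(y)},\qquad \Yq(y)=\frac{q^ye^{-\phi(y)}}{Z(q)},\qquad \mu_q=\E[\Yq].
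\end{equation}
In the notation of~\cite{CR18}, $y_0=1/Z(q)$.

\subsection{The duality bound}

\begin{lem}\label{lem:dual}
If $\phi$ is bounded below and $\E[\phi(Y_x)]\leq H(Y_x)$ for all $x\geq1$, then
\[
\Ca(D)\leq\lambda\sup_{\mu\geq\overline\lambda}\ \inf_{q\in(0,1)}\frac{\log Z(q)-\mu\log q}{\mu}.
\]
\end{lem}
\begin{proof}
Let $X$ be a random $n$-bit input, $X'$ the subsequence of its bits that are not deleted, and $V$ the output, with run lengths $V_1,\dots,V_M$. The string $X'$ also has $M$ runs. Given $X$ and $X'$, the $V_j$ are independent and determine $V$, and $V_j$ is distributed as $Y_x$ if the $j$-th run of $X'$ has length $x$. Hence
\[
H(V|X)\geq H(V|X,X')\geq\E\Big[\sum_{j=1}^M\phi(V_j)\Big].
\]
Now generate a reference string by choosing a uniform number of runs in $\{0,\dots,n\}$, a uniform first bit, and independent run lengths distributed as $\Yq$. It takes the value $V$ with probability at least $\frac1{2n+2}\prod_j\Yq(V_j)$. Entropy is at most cross-entropy, and $\E[\sum_jV_j]=\lambda n$, so
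\[
H(V)\leq\log(2n+2)+\E[M]\log Z(q)-\lambda n\log q+\E\Big[\sum_{j=1}^M\phi(V_j)\Big].
\]
Put $\mu=\lambda n/\E[M]$. Then $\mu\geq\overline\lambda$, because $\E[M]\leq\E[|X'|]=n\Pr[D>0]$. Subtracting the two displays gives, for every $q$,
\[
\frac{I(X;V)}{n}\leq\frac{\log(2n+2)}{n}+\lambda\,\frac{\log Z(q)-\mu\log q}{\mu}.
\]
The claim follows from Fano's inequality as $n\to\infty$.
\end{proof}

\subsection{Zero KL-gap from a concave function}

For a sticky channel we have $\overline D=D$. The next theorem derives all the required properties of $\Yq$ from two hypotheses on $\phi$.

\begin{thm}\label{thm:criterion}
Let $D$ have finite variance, with $D(0)=0$ and $D(1),D(2)>0$. Suppose that $\phi$ is concave and that $\E[\phi(Y_x)]=H(Y_x)$ for all $x\geq1$. Then the following hold.
\begin{enumerate}
\item[(i)] We have $\phi(y)=\frac12\log y+O(1)$. Thus $\Yq$ is a distribution for every $q\in(0,1)$, and $\mu_q$ takes every value in $(1,\infty)$.
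\item[(ii)] The KL-gap is zero: $\KL(Y_x\|\Yq)=\log Z(q)-\E[Y_x]\log q$ for all $x\geq1$ and $q\in(0,1)$.
\item[(iii)] The capacity satisfies
\begin{equation}\label{eq:bound}
\Ca(D)\leq\lambda\sup_{\mu\geq\lambda}\ \inf_{q\in(0,1)}\frac{\log Z(q)-\mu\log q}{\mu}
\leq\lambda\sup_{q:\,\mu_q\geq\lambda}\frac{\log Z(q)-\mu_q\log q}{\mu_q}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Extend $\phi$ to $[1,\infty)$ by linear interpolation. Jensen's inequality gives $\phi(\lambda x)\geq H(Y_x)\geq0$ for all integers $x\geq1$. A concave function that decreases anywhere tends to $-\infty$, so $\phi$ is non-decreasing. Since $Y_x\geq x$, we conclude that
\begin{equation}\label{eq:sandwich}
\phi(x)\leq H(Y_x)\leq\phi(\lambda x).
\end{equation}
Together with the standard estimate $H(Y_x)=\frac12\log x+O(1)$,\footnote{For the upper bound, add independent uniform noise on $[0,1]$ and compare with a Gaussian to get $H(Y_x)\leq\frac12\log(2\pi e(x\operatorname{Var}D+\frac1{12}))$. For the lower bound, $|\E[e^{i\theta D}]|^2\leq1-2D(1)D(2)(1-\cos\theta)\leq e^{-c\theta^2}$ on $[-\pi,\pi]$ for some $c>0$. Fourier inversion then gives $\max_yY_x(y)=O(x^{-1/2})$, and $H(Y_x)\geq-\log\max_yY_x(y)$.}
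this gives $\phi(y)=\frac12\log y+O(1)$. The mean $\mu_q$ is continuous and tends to $1$ as $q\to0$. As $q\to1$ we have $Z(q)\to\infty$, so the mass of every point tends to $0$ and $\mu_q\to\infty$. This proves (i).

For (ii), expand $\KL(Y_x\|\Yq)=-H(Y_x)+\E[\phi(Y_x)]+\log Z(q)-\E[Y_x]\log q$. For (iii), apply Lemma~\ref{lem:dual}, and then choose $q$ with $\mu_q=\mu$ for each $\mu\geq\lambda>1$.
\end{proof}

\subsection{Two facts about integrals}

The functions $\phi$ of~\cite{CR18} are built from the weight
\[
\ell(t)=\frac{-1}{\log(1-t)}\quad\text{for }0<t<1,\qquad \ell(t)=0\quad\text{for }t\geq1.
\]
Our first fact is the source of concavity for both channels.

\begin{lem}\label{lem:kernel}
For all $t,a\in(0,1)$,
\[
K(t,a):=\ell(t)-\ell\Big(\frac ta\Big)-\ell\Big(\frac t{1-a}\Big)\geq0.
\]
\end{lem}
\begin{proof}
It suffices to show that $\ell(t/a)\leq a\ell(t)$, and to add the same inequality for $1-a$. This is trivial if $t\geq a$. If $t<a$, it is equivalent to Bernoulli's inequality $(1-t/a)^a\leq1-t$.
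\end{proof}

The second fact is the classical integral for $\log k!$ (see~\cite{Che17a} for its use in computing entropies), with a rule for taking expectations. For a function $b$ on $(0,1)$, write
\[
J[b(t)]=\int_0^1b(t)\,\frac{\ell(t)}{t}\,dt.
\]
Since $\ell(t)\leq1/t$, the integral converges absolutely if $b$ is smooth on $[0,1]$ and $b(0)=b'(0)=0$.

\begin{lem}\label{lem:int}
\begin{enumerate}
\item[(a)] For all integers $k\geq0$ we have $\log k!=J[(1-t)^k-1+kt]$.
\item[(b)] Let $b(y,t)$ be convex in the integer variable $y\geq m$, and let $J[b(y,t)]$ converge absolutely for each $y$. If $Y\geq m$ is an integer random variable with finite mean, then $\E\big[J[b(Y,t)]\big]=J\big[\E[b(Y,t)]\big]$.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (a) vanish for $k=0,1$. With $z=1-t$, the second difference of the right-hand side is
\begin{equation}\label{eq:frullani}
\int_0^1z^k(1-z)\,\ell(1-z)\,dz=\int_0^1\!\int_k^{k+1}z^s\,ds\,dz=\log\frac{k+2}{k+1},
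\end{equation}
which equals $\Delta^2\log k!$. For (b), subtract from $b$ the affine function of $y$ that agrees with it at $m$ and $m+1$. The claim holds for the affine part by linearity. The remainder is non-negative by convexity, so Tonelli's theorem applies to it.
\end{proof}

Every integrand $b(y,t)$ to which we apply $J$ is a non-negative multiple of an exponential in $y$ plus an affine function of $y$. Each is smooth in $t\in[0,1]$ and vanishes to second order at $t=0$. Part (b) therefore applies to all of them, and we use it without further comment.

\section{The geometric sticky channel}\label{sec:geom}

In this section, we take $D=D_1$. Then $\lambda=1/(1-p)$, and
\[
Y_x(y)=\binom{y-1}{x-1}(1-p)^xp^{y-x},\qquad \E[z^{Y_x}]=G(z)^x,\qquad G(z)=\frac{(1-p)z}{1-pz}.
\]
Following \cite[Section~3.1]{CR18}, set
\begin{align}
\Lambda_1(y)&=J\Big[\frac1{1-t}\Big(\frac{1-t}{1-pt}\Big)^y-1-t+(1-p)ty\Big],\qquad
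\Lambda_2(y)=J\Big[\Big(\frac1{1+pt}\Big)^y-1+pty\Big],\nonumber\\
\phi(y)&=yh(p)-\log(y-1)!+\Lambda_1(y)+\Lambda_2(y).\label{eq:phigeom}
\end{align}

\begin{lem}\label{lem:geom}
The function \eqref{eq:phigeom} is concave, and $\E[\phi(Y_x)]=H(Y_x)$ for all $x\geq1$.
\end{lem}
\begin{proof}
We have $G\big(\frac{1-t}{1-pt}\big)=1-t$ and $G\big(\frac1{1+pt}\big)=\frac{1-p}{1-p(1-t)}=\E[(1-t)^{D_1-1}]$. Also, $(1-p)\E[Y_x]=x$ and $p\E[Y_x]=\E[Y_x-x]$. By Lemma~\ref{lem:int},
\begin{align*}
\E[\Lambda_1(Y_x)]&=J\big[(1-t)^{x-1}-1+(x-1)t\big]=\log(x-1)!,\\
\E[\Lambda_2(Y_x)]&=J\big[\E[(1-t)^{Y_x-x}-1+(Y_x-x)t]\big]=\E[\log(Y_x-x)!].
\end{align*}
Therefore $\E[\phi(Y_x)]=h(p)\E[Y_x]-\E\big[\log\binom{Y_x-1}{x-1}\big]=H(Y_x)$.

For concavity, use $\Delta^2z^y=z^y(1-z)^2$ and take the base $z$ of the exponential as the variable of integration. In $\Lambda_1$ this means $t=\frac{1-z}{1-pz}$ and $\frac{dt}{t(1-t)}=-\frac{dz}{z(1-z)}$. In $\Lambda_2$ it means $t=\frac{1-z}{pz}$ and $\frac{dt}t=-\frac{dz}{z(1-z)}$. As $\ell$ vanishes on $[1,\infty)$, we obtain
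\[
\Delta^2\Lambda_1(y)=\int_0^1z^{y-1}(1-z)\,\ell\Big(\frac{1-z}{1-pz}\Big)dz,\qquad
\Delta^2\Lambda_2(y)=\int_0^1z^{y-1}(1-z)\,\ell\Big(\frac{1-z}{pz}\Big)dz.
\]
Subtracting \eqref{eq:frullani} with $k=y-1$ from their sum gives
\[
\Delta^2\phi(y)=-\int_0^1z^{y-1}(1-z)\,K(1-z,pz)\,dz,
\]
which is at most $0$ by Lemma~\ref{lem:kernel}.
\end{proof}

Theorem~\ref{thm:criterion} now yields Lemma~7 and Corollary~8 of~\cite{CR18}.

\begin{coro}\label{cor:geom}
Let $p\in(0,1)$ and define $\phi$ by \eqref{eq:phigeom}. Then $\phi(y)=\frac12\log y+O(1)$, every $\Yq$ has zero KL-gap for the geometric sticky channel, and
\begin{equation}\label{eq:boundgeom}
\Ca(D_1)\leq\sup_{\mu\geq1/(1-p)}\ \inf_{q\in(0,1)}\frac{\log Z(q)-\mu\log q}{(1-p)\mu}
\leq\sup_{q:\,\mu_q\geq1/(1-p)}\frac{\log Z(q)-\mu_q\log q}{(1-p)\mu_q}.
\end{equation}
\end{coro}

\section{The elementary duplication channel}\label{sec:dup}

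In this section, we take $D=D_{\mathrm{dup}}$. Let $B_{x,a}$ be a binomial random variable with $x$ trials and success probability $a$. Then $\lambda=1+p$, $Y_x=x+B_{x,p}$, and $\E[z^{Y_x}]=G(z)^x$ with $G(z)=z(1-p+pz)$. For $t\in[0,1]$, the solution of $G(z)=1-t$ in $[0,1]$ is
\[
z(t)=\frac{\sqrt{(1+p)^2-4pt}-(1-p)}{2p},
\]
and it satisfies $z(0)=1$ and $z'(0)=-1/(1+p)$. For $a\in(0,1]$, set
\begin{align}
\Lambda^{(a)}(y)&=J\Big[z(at)^y-1+\frac{aty}{1+p}\Big],\nonumber\\
\phi(y)&=\frac{yh(p)}{1+p}-\Lambda^{(1)}(y)+\Lambda^{(p)}(y)+\Lambda^{(1-p)}(y).\label{eq:phidup}
\end{align}
The functions $\Lambda^{(1)},\Lambda^{(p)},\Lambda^{(1-p)}$ are the $\Lambda_1,\Lambda_2,\Lambda_3$ of \cite[Section~4.1]{CR18}.

\begin{lem}\label{lem:dup}
The function \eqref{eq:phidup} is concave, and $\E[\phi(Y_x)]=H(Y_x)$ for all $x\geq1$.
\end{lem}
\begin{proof}
Since $\E[z(at)^{Y_x}]=(1-at)^x=\E[(1-t)^{B_{x,a}}]$, Lemma~\ref{lem:int} gives
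\[
\E[\Lambda^{(a)}(Y_x)]=J[(1-at)^x-1+atx]=\E[\log B_{x,a}!].
\]
Therefore $\E[\phi(Y_x)]=xh(p)-\E\big[\log\binom x{B_{x,p}}\big]=H(Y_x)$. Next, replace $t$ by $t/a$ in each $\Lambda^{(a)}$. This gives
\[
\phi(y)=\frac{yh(p)}{1+p}-\int_0^1\Big(z(t)^y-1+\frac{ty}{1+p}\Big)K(t,p)\,\frac{dt}t.
\]
The expression in parentheses is convex in $y$, so $\phi$ is concave by Lemma~\ref{lem:kernel}.
\end{proof}

Theorem~\ref{thm:criterion} now yields Corollary~9 of~\cite{CR18}, along with the growth estimate stated there.

\begin{coro}\label{cor:dup}
Let $p\in(0,1)$ and define $\phi$ by \eqref{eq:phidup}. Then $\phi(y)=\frac12\log y+O(1)$, every $\Yq$ has zero KL-gap for the elementary duplication channel, and
\[
\Ca(D_{\mathrm{dup}})\leq(1+p)\sup_{\mu\geq1+p}\ \inf_{q\in(0,1)}\frac{\log Z(q)-\mu\log q}{\mu}
\leq(1+p)\sup_{q:\,\mu_q\geq1+p}\frac{\log Z(q)-\mu_q\log q}{\mu_q}.
\]
\end{coro}

\section{Geometric replications with deletions}\label{sec:del}

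In this section, we show that the capacity of the geometric deletion channel stays bounded away from one bit. Only Lemma~\ref{lem:dual} is needed.

\begin{thm}\label{thm:del}
Every repeat channel with mean $\lambda\in(0,\infty)$ satisfies
\begin{equation}\label{eq:general}
\Ca(D)\leq\lambda\log\big(1+e^{-H(\overline D)}\big).
\end{equation}
In particular, for every $p\in(0,1)$,
\[
\Ca(D_0)\leq p^{1/(1-p)}<\frac1e\quad\text{nats/channel use},
\]
and so $\Ca(D_0)<\frac1{e\log2}<0.531$ bits/channel use.
\end{thm}
\begin{proof}
Conditioning on all but one summand of $Y_x$ shows that $H(Y_x)\geq H(\overline D)$. Hence Lemma~\ref{lem:dual} applies to the constant function $\phi=H(\overline D)$. With $\theta=e^{-H(\overline D)}$ and $q=1/(1+\theta)$, we have $Z(q)=\theta q/(1-q)=1$. Thus $\Ca(D)\leq-\lambda\log q$, which is \eqref{eq:general}.

For $D=D_0$ we have $\lambda=p/(1-p)$ and $\overline D=D_1$. Since $H(D_1)=h(p)/(1-p)$, we get $\theta=(1-p)p^{p/(1-p)}$. Therefore
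\[
\Ca(D_0)\leq\lambda\theta=p^{1/(1-p)}<1/e,
\]
where the last step is the inequality $\log p<-(1-p)$.
\end{proof}

\begin{remark}\label{rem:compare}
Since $\overline{D_0}=D_1$, we may also use the function \eqref{eq:phigeom} in Lemma~\ref{lem:dual}. This shows that $\Ca(D_0)$ is at most $p$ times either bound in \eqref{eq:boundgeom}. (The underlying comparison of $D_0$ with $D_1$ is an instance of channel composition; see \cite[Lemma~1]{AD26}.) Taking the values of \eqref{eq:boundgeom} reported in \cite[Table~1]{CR18}, we obtain $0.2370$ bits/channel use at $p=0.7$ and $0.2591$ at $p=0.8$, against $0.2621$ and $0.2718$ in \cite[Table~3]{CR18}. At other values, such as $p=0.5$, the bounds of~\cite{CR18} remain better.
\end{remark}

\section{Conclusions and future directions}

All the bounds above come from a function $\phi$ with $\E[\phi(Y_x)]\leq H(Y_x)$. A constant $\phi$ already settles the large replication regime. For the two sticky channels equality can be attained, and concavity of the solution determines its growth through \eqref{eq:sandwich}.

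It would be interesting to know which other replication distributions admit a concave solution of $\E[\phi(Y_x)]=H(Y_x)$, since Theorem~\ref{thm:criterion} would apply to them with no further estimates. The constant $1/e$ discards the growth of $H(Y_x)$ in $x$, and we leave open the limiting behavior of $\Ca(D_0)$ as $p\to1$.

\end{document}
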